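\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptions}{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Convergence and Rates for $k$-Means Type\\ Multiple-Track Smoothing: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several trajectories can be estimated from unlabeled observations by minimizing a $k$-means cost with a Sobolev penalty.
A theorem of Thorpe and Johansen states that the minimizers converge, up to subsequences, in the Sobolev norm, and that the rate is $n^{-1/2}$ when the limiting cost has a positive definite second derivative.
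We give a short, self-contained proof.
One chain of inequalities bounds the minimizers, identifies their limits and shows that the convergence is strong.
The rate is obtained by replacing the observations, one at a time, with random linear functionals and then completing a square.
The argument needs no decay condition on the noise density, and it gives almost sure convergence and a finite-sample bound.
\end{abstract}

\section{Introduction \label{sec:Intro}}

Suppose that $k$ targets move through $\R^d$ and that we record noisy positions without knowing which target produced which.
To estimate the tracks one has to cluster and smooth at the same time.
Thorpe and Johansen~\cite{thorpe16} call this the smoothing-data association problem, and model the data $(t_i,y_i)\in[0,1]\times\R^d$ by
\begin{equation} \label{eq:model}
y_i=\mu^\dagger_{\varphi(i)}(t_i)+\epsilon_i .
\end{equation}
Here $\mu^\dagger_1,\dots,\mu^\dagger_k$ are the true tracks, $\varphi(i)$ is an unobserved label and $\epsilon_i$ is noise.

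Fix an integer $s\geq1$ and constants $\lambda,\delta>0$.
The admissible tracks form the set
\[ \Theta=\left\{\mu\in(H^s)^k \,:\, |\mu_j(t)-\mu_l(t)|\geq\delta \text{ for all } t\in[0,1] \text{ and } j\neq l\right\}. \]
Writing $\wedge$ for the minimum and $P$ for the law of one observation, define $f_n,f_\infty:\Theta\to\R$ by
\begin{align}
f_n(\mu) & =\frac1n\sum_{i=1}^n\bigwedge_{j=1}^k|y_i-\mu_j(t_i)|^2+\lambda\sum_{j=1}^k\|\nabla^s\mu_j\|_{L^2}^2, \label{eq:fn} \\
f_\infty(\mu) & =\int\bigwedge_{j=1}^k|y-\mu_j(t)|^2\dd P(t,y)+\lambda\sum_{j=1}^k\|\nabla^s\mu_j\|_{L^2}^2. \label{eq:finfty}
\end{align}
The estimator $\mu^n$ is a minimizer of $f_n$.

The main result of~\cite{thorpe16} comes in three parts.
Almost surely the sequence $\mu^n$ is weakly precompact and its weak limit points minimize $f_\infty$ (Theorem~3.1 there).
Along subsequences the convergence is strong, in probability (Theorem~4.1).
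Finally, if the second derivative of $f_\infty$ is uniformly positive definite on a ball around the limit $\mu^\infty$, then $\|\mu^n-\mu^\infty\|_{(H^s)^k}=O_p(n^{-1/2})$ (Corollary~4.2).
The first part is proved by $\Gamma$-convergence and an induction over the unbounded tracks.
The other two adapt the method of Pollard~\cite{pollard82}.
They rest on geometric estimates for moving Voronoi boundaries, on a decay condition for the density, and on Taylor and Fourier expansions of $f_n-f_\infty$.

We prove all three parts with two short arguments.
For convergence, we pass to the limit before proving any bound and replace all escaping tracks, at once, by constants.
This yields a chain of inequalities that begins and ends with $\inf f_\infty$.
Equality in the data term shows that no track escaped, and equality in the penalty shows that the convergence is strong.
For the rate, we never differentiate $f_n-f_\infty$.
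We subtract a quadratic from its increments and compare with a linear process, for which the supremum is explicit.
The result is somewhat stronger than the original: the decay condition is dropped, strong convergence holds almost surely, and the rate comes with a bound valid for every $n$.

The individual devices are known.
Weak convergence for bounded noise was proved in~\cite{thorpe15}.
That an additional center lowers the cost is the classical source of compactness for $k$-means~\cite{pollard81,lember03}.
It is used in~\cite{thorpe16}, from which we also take the use of constant tracks and the observation that a rescaled escaping track tends to a polynomial.
Deducing strong convergence from convergence of the penalty is standard in Tikhonov regularization~\cite{engl89}; see~\cite{jaffe24} for the same principle applied to Fr\'echet means.
Subtracting a quadratic is the offset method of Liang, Rakhlin and Sridharan~\cite{liang15}, although our offset is the deterministic Sobolev norm rather than an empirical one.
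The replacement step merges symmetrization with Maurer's proof of the vector contraction inequality~\cite{maurer16}, which builds on~\cite{meir03}.
We prove what we use from these sources.

One could also approach the rate through the general theory of $M$-estimation.
For non-convex losses this usually combines entropy bounds and chaining with a peeling of the parameter space into shells, see~\cite[Section~3.2]{vaart96}, \cite{schoetz19} and, in finite dimensions, \cite{zekhnini26}.
The rates in reproducing kernel Hilbert spaces of~\cite{kalogridis26} use contraction but assume a convex loss.
The proof below needs no entropy bound, chaining or peeling.

Section~\ref{sec:Prelim} fixes notation.
Convergence is proved in Section~\ref{sec:Conv} and the rate in Section~\ref{sec:Rate}.
Because $f_\infty$ is defined on $\Theta$, the ball in the positive definiteness condition is understood to lie in $\Theta$.
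The appendix, which is not needed for the proof, shows that the rate can otherwise fail.

\section{Preliminaries \label{sec:Prelim}}

\subsection{Notation \label{subsec:Not}}

Let $H^s=H^s([0,1];\R^d)$ be the usual Sobolev space and regard elements of $\cH=(H^s)^k$ as $\R^{kd}$-valued functions.
On both spaces we write
\[ R(\mu)=\|\nabla^s\mu\|_{L^2}^2, \qquad \|\mu\|^2=\sum_{i=0}^{s-1}|\nabla^i\mu(0)|^2+R(\mu). \]
This is a separable Hilbert norm, equivalent to the one in~\cite{thorpe16}.
Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation} \label{eq:embed}
\sup_t|\mu(t)|\leq2\|\mu\|.
\end{equation}
Every bounded sequence has a subsequence that converges weakly and, by the Arzel\`a--Ascoli theorem, uniformly.
Expanding the square shows that
\begin{equation} \label{eq:square}
\mu^n\rightharpoonup\mu \quad\Longrightarrow\quad R(\mu^n)=R(\mu)+\|\mu^n-\mu\|^2+o(1).
\end{equation}

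Let $P_n$ be the empirical measure of the first $n$ observations, and write $Ph=\int h\dd P$.
For $\mu\in\cH$ put $g_\mu(t,y)=\bigwedge_{j=1}^k|y-\mu_j(t)|^2$, so that
\[ f_n(\mu)=P_ng_\mu+\lambda R(\mu), \qquad f_\infty(\mu)=Pg_\mu+\lambda R(\mu). \]
For independent observations with law $P$ we have $P_n\Rightarrow P$ almost surely~\cite[Theorem~11.4.1]{dudley02}.
That is, outside one null set, $P_nh\to Ph$ for all bounded continuous $h$.
The notation $a_n=O_p(r_n)$ means that $a_n/r_n$ is bounded in probability.

\subsection{The G\^ateaux Derivative \label{subsec:Gat}}

We use the one-sided derivatives of~\cite{thorpe16},
\[ \partial f(\mu;\nu)=\lim_{r\downarrow0}\frac{f(\mu+r\nu)-f(\mu)}{r}, \qquad
\partial_-^2f(\mu;\nu)=\liminf_{r\downarrow0}\frac{\partial f(\mu+r\nu;\nu)-\partial f(\mu;\nu)}{r}. \]
Recall that a continuous function $\psi$ on an interval is non-decreasing if its lower right derivative is everywhere non-negative.
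Indeed, for $\varepsilon>0$, the maximum of $\psi(x)+\varepsilon x$ over a compact subinterval can be attained only at the right endpoint.

\section{Strong Convergence \label{sec:Conv}}

We work under the first three assumptions of~\cite{thorpe16}.

\begin{assumptions}
\leavevmode
\begin{enumerate}
\item The observations are independent and identically distributed according to~\eqref{eq:model}, with $\mu^\dagger\in(L^\infty)^k$.
The variables $\varphi(i)$, $t_i$ and $\epsilon_i$ are independent, and the last two have continuous densities $\phi_T$ and $\phi_0$.
\item The noise has mean zero and a finite second moment.
\item The density $\phi_0$ is positive everywhere.
\end{enumerate}
\end{assumptions}

Only three properties of $P$ will matter: it has a Lebesgue density, $P|y|^2<\infty$, and $P([0,1]\times V)>0$ for every non-empty open $V\subset\R^d$.
In particular, $k$ need not be the true number of targets.
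The fourth assumption of~\cite{thorpe16}, a polynomial decay bound on the density of $y$ given $t$, is not used.

The following theorem contains both Theorem~3.1 and Theorem~4.1 of~\cite{thorpe16}.

\begin{theorem} \label{thm:Conv}
Under Assumptions~1--3 the following holds with probability one.
Whenever $\mu^n\in\Theta$ and $f_n(\mu^n)-\inf_\Theta f_n\to0$, every subsequence of $\mu^n$ has a further subsequence that converges in norm to a minimizer of $f_\infty$.
In particular, $\mu^n$ is bounded, and each weakly convergent subsequence converges in norm to a minimizer of $f_\infty$.
\end{theorem}

\begin{proof}
Let $f^*=\inf_\Theta f_\infty<\infty$.
The strong law of large numbers, applied at each term of a fixed minimizing sequence for $f_\infty$, gives $\limsup_n\inf_\Theta f_n\leq f^*$ almost surely.
Fix a data sequence for which this holds and $P_n\Rightarrow P$.
Then $\limsup_nf_n(\mu^n)\leq f^*$, so $R(\mu^n)$ is bounded.

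\paragraph*{Step 1:} \textit{Passing to the limit.}
Given a subsequence, refine it so that $R(\mu^n)$ converges and, for some $J\subset\{1,\dots,k\}$,
\[ \mu_j^n\to\mu_j \quad (j\in J), \qquad\qquad \|\mu_j^n\|\to\infty \ \text{ and } \ \frac{\mu_j^n}{\|\mu_j^n\|}\to u_j \quad (j\notin J), \]
where the functions converge weakly and uniformly.
For $j\notin J$ we have $R(\mu^n_j/\|\mu^n_j\|)\to0$, so~\eqref{eq:square} gives $R(u_j)=0$ and $\|u_j\|=1$.
The $u_j$ are therefore non-zero polynomials, and the set $Z$ of all their zeros is finite.
On compact subsets of $[0,1]\setminus Z$ we have $|\mu_j^n|\to\infty$ uniformly for $j\notin J$.

Put $g(t,y)=\bigwedge_{j\in J}|y-\mu_j(t)|^2$, with $g=\infty$ if $J$ is empty.
Let $\chi\geq0$ be continuous with compact support in $U=([0,1]\setminus Z)\times\R^d$.
Then $g_{\mu^n}\wedge\chi$ converges uniformly to the bounded continuous function $g\wedge\chi$, and so
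\[ P_ng_{\mu^n}\geq P_n(g_{\mu^n}\wedge\chi)\to P(g\wedge\chi). \]
Since $P(U)=1$, letting $\chi\uparrow\infty$ on $U$ gives $\liminf_nP_ng_{\mu^n}\geq Pg$.

\paragraph*{Step 2:} \textit{The chain of inequalities.}
The tracks $(\mu_j)_{j\in J}$ are bounded and $\delta$-separated.
Complete them to an element $\mu\in\Theta$ by taking the $\mu_j$, $j\notin J$, to be sufficiently distant constants.
Then $g_\mu\leq g$.
Constants carry no penalty, so~\eqref{eq:square} gives $R(\mu)\leq\lim_nR(\mu^n)$.
Hence
\[ f^*\leq Pg_\mu+\lambda R(\mu)\leq Pg+\lambda\lim_nR(\mu^n)\leq\liminf_nf_n(\mu^n)\leq f^*. \]
Equality holds throughout.
Thus $\mu$ minimizes $f_\infty$, $Pg_\mu=Pg<\infty$, and $R(\mu^n)\to R(\mu)$.

If there were an index $j\notin J$, we would have $g_\mu<\delta^2/4<g$ on the set $\{|y-\mu_j|<\delta/2\}$.
This set has positive probability, which contradicts $Pg_\mu=Pg$.
So $J=\{1,\dots,k\}$ and $\mu^n\rightharpoonup\mu$.
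Since $R(\mu^n)\to R(\mu)$, \eqref{eq:square} gives $\|\mu^n-\mu\|\to0$.
\end{proof}

\begin{remark} \label{rem:exist}
Exact minimizers exist for all large $n$, almost surely.
Indeed, the sets $\{\mu\in\Theta:f_n(\mu)\leq\inf_\Theta f_n+1/n\}$ are eventually bounded, for otherwise we could select from them an unbounded sequence, contrary to the theorem.
A minimizing sequence for $f_n$ then has a weak and uniform limit point in $\Theta$, and this is a minimizer by~\eqref{eq:square}.
\end{remark}

\section{Rate of Convergence \label{sec:Rate}}

We first state the results, then prove the one estimate on which they depend.
Given $\mu^\infty\in\Theta$ and $\rho>0$, write
\[ B=\{\nu\in\cH:\|\nu\|\leq\rho\}, \qquad h_\nu=g_{\mu^\infty+\nu}-g_{\mu^\infty}, \qquad L(y)=2|y|+4(\|\mu^\infty\|+\rho), \]
and note that $PL^2<\infty$.

\begin{theorem} \label{thm:Rate}
Let Assumptions~1--2 hold, and suppose that for some $\kappa>0$
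\begin{equation} \label{eq:growth}
f_\infty(\mu)-f_\infty(\mu^\infty)\geq\frac\kappa2\|\mu-\mu^\infty\|^2 \qquad \text{for all } \mu\in\Theta \text{ with } \|\mu-\mu^\infty\|\leq\rho.
\end{equation}
Then, for every $n$, any random $\mu^n\in\Theta$ with $f_n(\mu^n)\leq f_n(\mu^\infty)$ satisfies
\[ \E\left[\|\mu^n-\mu^\infty\|^2\,\mathbb{I}_{\|\mu^n-\mu^\infty\|\leq\rho}\right]\leq\frac Cn, \qquad C=\frac{32\pi kd\,PL^2}{\kappa^2}. \]
\end{theorem}

This implies Corollary~4.2 of~\cite{thorpe16}, which reads as follows.

\begin{corollary} \label{cor:Rate}
Let Assumptions~1--3 hold and let $\mu^\infty$ minimize $f_\infty:\Theta\to\R$.
Suppose there are $\rho,\kappa>0$ such that, at every point $\mu$ of the ball $\mu^\infty+B\subset\Theta$,
\begin{equation} \label{eq:hess}
\partial_-^2f_\infty(\mu;\nu)\geq\kappa\|\nu\|^2 \qquad \text{for all } \nu\in\cH.
\end{equation}
Then any sequence, or subsequence, of minimizers $\mu^n$ that converges to $\mu^\infty$ in probability satisfies
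\[ \|\mu^n-\mu^\infty\|^2=O_p\left(\frac1n\right). \]
\end{corollary}

The only property of the loss needed for the theorem is that it is a Lipschitz function of the vector $\nu(t)\in\R^{kd}$.
From~\eqref{eq:embed} and the identity $|y-x|^2-|y-x'|^2=(x-x')\cdot(x+x'-2y)$, applied to each track, we get
\begin{equation} \label{eq:lip}
|h_\nu(t,y)-h_{\nu'}(t,y)|\leq L(y)\,|\nu(t)-\nu'(t)| \qquad \text{for } \nu,\nu'\in B.
\end{equation}

\begin{lemma} \label{lem:offset}
Under Assumptions~1--2, for every $a>0$ and $n\geq1$,
\[ \E\sup_{\nu\in B}\left\{(P-P_n)h_\nu-a\|\nu\|^2\right\}\leq\frac{2\pi kd\,PL^2}{an}. \]
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ be standard Gaussian vectors in $\R^{kd}$, independent of each other and of the data.
Define
\[ X_i(\nu)=h_\nu(t_i,y_i), \qquad W_i(\nu)=\sqrt{2\pi}\,L(y_i)\,\gamma_i\cdot\nu(t_i). \]
These functions are continuous on the separable set $B$ and have integrable bounds there, so all suprema below are measurable and integrable.
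Since $\E|\gamma_i\cdot x|=\sqrt{2/\pi}\,|x|$, \eqref{eq:lip} gives
\begin{equation} \label{eq:compare}
2X_i(\nu)-2X_i(\nu')\leq\E\left[\,|W_i(\nu)-W_i(\nu')|\;\middle|\;t_i,y_i\right].
\end{equation}

Let $F$ be any bounded continuous function on $B$ and put $S(\psi)=\sup_B(F+\psi)$.
Using the convexity of $S$ in the first line and~\eqref{eq:compare} in the third, each together with $\sup\E\leq\E\sup$, we obtain
\begin{align*}
2\,\E S(\E X_i-X_i) & \leq S(2\E X_i)+\E S(-2X_i)\leq\E\left[S(2X_i)+S(-2X_i)\right] \\
 & =\E\sup_{\nu,\nu'\in B}\left\{F(\nu)+F(\nu')+2X_i(\nu)-2X_i(\nu')\right\} \\
 & \leq\E\sup_{\nu,\nu'\in B}\left\{F(\nu)+F(\nu')+|W_i(\nu)-W_i(\nu')|\right\} \\
 & =\E\left[S(W_i)+S(-W_i)\right]=2\,\E S(W_i).
\end{align*}
In the last line the absolute value was removed by interchanging $\nu$ and $\nu'$ where necessary, and we used that $-W_i$ has the same law as $W_i$.

So replacing $\E X_i-X_i$ by $W_i$ cannot decrease an expected supremum.
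Do this for $i=1,\dots,n$ in turn, conditionally on $(t_l,y_l,\gamma_l)_{l\neq i}$ and with $F=\sum_{l<i}W_l+\sum_{l>i}(\E X_l-X_l)-an\|\cdot\|^2$.
Completing the square then gives
\[ \E\sup_{\nu\in B}\left\{n(P-P_n)h_\nu-an\|\nu\|^2\right\}\leq\E\sup_{\nu\in B}\Big\{\sum_{i=1}^nW_i(\nu)-an\|\nu\|^2\Big\}\leq\frac{\E\|\sum_iW_i\|_{\cH^*}^2}{4an}. \]
The $W_i$ are independent centered elements of the Hilbert space $\cH^*$.
The numerator therefore equals $n\,\E\|W_1\|_{\cH^*}^2$, which is at most $8\pi nkd\,PL^2$ by~\eqref{eq:embed}.
Dividing by $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rate}]
Let $\nu^n=\mu^n-\mu^\infty$.
The penalty cancels in $f_\infty-f_n$, so on the event $\nu^n\in B$
\[ \frac\kappa2\|\nu^n\|^2\leq\left[f_\infty(\mu^n)-f_\infty(\mu^\infty)\right]-\left[f_n(\mu^n)-f_n(\mu^\infty)\right]=(P-P_n)h_{\nu^n}. \]
Hence
\[ \frac\kappa4\|\nu^n\|^2\,\mathbb{I}_{\nu^n\in B}\leq\sup_{\nu\in B}\left\{(P-P_n)h_\nu-\frac\kappa4\|\nu\|^2\right\}, \]
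where off that event we take $\nu=0$ on the right.
Now apply Lemma~\ref{lem:offset} with $a=\kappa/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Rate}]
To verify~\eqref{eq:growth}, fix $\nu\in B$ and let $q(r)=f_\infty(\mu^\infty+r\nu)$, a continuous function on $[0,1]$.
For every $(t,y)$ the map $r\mapsto g_{\mu^\infty+r\nu}(t,y)$ is piecewise quadratic, and by~\eqref{eq:lip} it has the integrable Lipschitz constant $2\rho L(y)$.
It can have a corner at a given $r$ only if $y$ is equidistant from two of the distinct points $\mu_j^\infty(t)+r\nu_j(t)$.
For each $t$ this confines $y$ to finitely many hyperplanes, so it has probability zero.
Dominated convergence, applied to the difference quotients and then to the right derivatives, shows that $q$ is continuously differentiable on $[0,1)$.

Minimality gives $q'(0)\geq0$.
By~\eqref{eq:hess} and Section~\ref{subsec:Gat}, $q'(r)-\kappa r\|\nu\|^2$ is non-decreasing.
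Thus $q'(r)\geq\kappa r\|\nu\|^2$, and integrating gives~\eqref{eq:growth}.
By Theorem~\ref{thm:Rate} and Markov's inequality, for every $M>0$,
\[ \mathbb{P}\left(n\|\mu^n-\mu^\infty\|^2\geq M\right)\leq\frac CM+\mathbb{P}\left(\|\mu^n-\mu^\infty\|>\rho\right), \]
and the last term tends to zero.
\end{proof}

\begin{remark} \label{rem:random}
The corollary also holds when $\mu^\infty$, $\rho$ and $\kappa$ are random.
By~\eqref{eq:growth}, minimizers that satisfy its hypothesis are isolated from one another, so by separability there are only countably many.
Outside an event of arbitrarily small probability $\mu^\infty$ therefore takes finitely many values, and Theorem~\ref{thm:Rate} applies to each.
\end{remark}

\begin{remark} \label{rem:boundary}
One could extend $f_\infty$ to $\cH$ by~\eqref{eq:finfty} and impose~\eqref{eq:hess} around a boundary point $\mu^\infty$ of $\Theta$.
After decreasing $\rho$ below $\delta/4$ the tracks remain distinct throughout the ball, and the proof needs only that $q'(0)\geq0$ when $\mu^\infty+\nu\in\Theta$.
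This is true if $\partial f_\infty(\mu^\infty;\cdot)=0$, which is what the proof in~\cite{thorpe16} uses.
It is always true for $d=1$, since $\mu^\infty$ and $\mu^\infty+\nu$ then order their tracks in the same way and the segment between them lies in $\Theta$.
For general boundary points the extended statement is false, by Proposition~\ref{prop:example}.
\end{remark}

\appendix

\section{An Active Separation Constraint \label{sec:App}}

In the following example the cost grows only quartically along the curved boundary of $\Theta$.
Slow rates caused by such flatness are familiar for Fr\'echet means~\cite{eltzner19}.
We use Pr\'ekopa's theorem~\cite{prekopa73}: integrating a log-concave function over some of its variables gives a log-concave function of the others.

\begin{proposition} \label{prop:example}
Let $d=k=\delta=2$.
There is a model satisfying Assumptions~1--3, with $\mu^\dagger\in\Theta$ and exponentially decaying $\phi_0$, in which suitably labeled minimizers $\mu^n$ converge almost surely to a point $\mu^\infty$, the extension of $f_\infty$ to $\cH$ satisfies~\eqref{eq:hess} near $\mu^\infty$, and yet $\|\mu^n-\mu^\infty\|^2$ is not $O_p(1/n)$.
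\end{proposition}

\begin{proof}
Write $e_\theta=(\cos\theta,\sin\theta)$.

\paragraph*{Step 1:} \textit{The model.}
Let $t$ be uniform and let $y$ be independent of $t$, with density
\[ \phi(re_\theta)\propto\exp\left(-\tfrac32\,r\,w(\theta)^{-1/3}\right), \qquad w(\theta)=1+\eta(4\cos2\theta+5\cos4\theta). \]
For small $\eta>0$ the function $v=w^{-1/3}$ satisfies $v+v''>0$, so $re_\theta\mapsto rv(\theta)$ is a norm.
Hence $\phi$ is even and log-concave, and $\phi(\cdot-2e_0)\leq K\phi$ for some $K\geq1$.
With $\beta=1/(3K)$, the function
\[ \tilde\phi=(1+\beta)\sum_{l\geq0}(-\beta)^l\phi(\cdot-2le_0) \]
is a continuous density between $\phi/2$ and $2\phi$, and $(1+\beta)\phi=\tilde\phi+\beta\tilde\phi(\cdot-2e_0)$.
So the data follow~\eqref{eq:model}, with two constant tracks at distance $2$ and with $\phi_0$ the centered translate of $\tilde\phi$.

Let $D_\theta(x)=\E|y\cdot e_\theta-x|$, an even convex function of $x$.
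In polar coordinates $D_\theta(0)$ is a constant multiple of
\[ \int_0^{2\pi}|\cos(\psi-\theta)|\,w(\psi)\dd\psi=4+\tfrac43\eta(4\cos2\theta-\cos4\theta)=4+\tfrac43\eta(3-8\sin^4\theta). \]
Thus $D_\theta(0)=A-A'\sin^4\theta$ with $A'>0$.
Moreover $D_\theta''$ is twice the density of $y\cdot e_\theta$, which is even and log-concave and hence largest at $0$.
At $\eta=0$ one has $A=8/(3\pi)$ and $D_\theta''(0)=3/\pi$.
We may therefore fix $\eta>0$ so small that $A<1$ and $D_\theta''<1$ for all $\theta$.

\paragraph*{Step 2:} \textit{The limit.}
For $\mu=(m+u,m-u)$ the constraint is $|u(t)|\geq1$, and
\[ f_\infty(\mu)=\E|y|^2+\int_0^1\Phi(m(t),u(t))\dd t+\lambda R(\mu), \qquad \Phi(m,u)=|m|^2+|u|^2-2\E|(y-m)\cdot u|. \]
If $u=re_\theta$ and $x=m\cdot e_\theta$, then $\Phi=(|m|^2-x^2)+(x^2+r^2-2rD_\theta(x))$.
On the interval where $D_\theta(x)\leq1$, the minimum of the second bracket over $r\geq1$ is $x^2+1-2D_\theta(x)$.
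This is strictly increasing in $|x|$ because $D''_\theta<1$.
Outside that interval the minimum is
\[ x^2-D_\theta(x)^2=-4\,\E(y\cdot e_\theta-x)_+\,\E(x-y\cdot e_\theta)_+ . \]
This is non-decreasing in $|x|$, since the product is even and, by Pr\'ekopa's theorem, log-concave.
For fixed $\theta$ the unique optimum is therefore $m=0$, $r=1$, with value $1-2A+2A'\sin^4\theta$.
It follows that the constant pair $\mu^\infty=(e_0,-e_0)$ is the only minimizer of $f_\infty$ on $\Theta$, up to labeling.
By Theorem~\ref{thm:Conv} and Remark~\ref{rem:exist}, suitably labeled minimizers $\mu^n$ converge to it almost surely.

The function $\Phi$ is $C^2$ near $(0,e_0)$.
To see this, write $y=(y',y'')$ and integrate first in $y'$: the map $\xi\mapsto\int|y'-\xi|\phi(y',y'')\dd y'$ has second derivative $2\phi(\xi,y'')$, which is continuous and decays exponentially.
Since $\Phi$ is even in $m$ and $\Phi(0,u)=|u|^2-2A|u|+2A'u_2^4/|u|^3$, its Hessian at $(0,e_0)$ is
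\[ \mathrm{diag}\left(2-2D_0''(0),\,2,\,2,\,2-2A\right), \]
which is positive definite.
By~\eqref{eq:embed} we get $\partial_-^2f_\infty(\mu;\nu)\geq c\|\nu\|_{L^2}^2+2\lambda R(\nu)$ for some $c>0$ and all $\mu$ near $\mu^\infty$.
This gives~\eqref{eq:hess}.

\paragraph*{Step 3:} \textit{The rate fails.}
Let $\theta_n=n^{-1/4}$ and
\[ \Delta_n=f_n(\mu^\infty)-f_n\big((e_{\theta_n},-e_{\theta_n})\big)=2P_n\left(|y\cdot e_{\theta_n}|-|y\cdot e_0|\right). \]
Then $\E\Delta_n=-2A'\sin^4\theta_n=O(1/n)$, and $(|y\cdot e_\theta|-|y\cdot e_0|)/\theta\to y''\operatorname{sgn}y'$ in $L^2(P)$ as $\theta\to0$.
By the central limit theorem, $n^{3/4}\Delta_n$ converges in law to a centered, non-degenerate Gaussian.
On the other hand, let $\nu^n=\mu^n-\mu^\infty$.
The minimality of $\mu^n$ and of $\mu^\infty$, followed by Lemma~\ref{lem:offset} with $a=1$, gives
\[ \Delta_n\leq f_n(\mu^\infty)-f_n(\mu^n)\leq(P-P_n)h_{\nu^n}\leq\|\nu^n\|^2+O_p(1/n). \]
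Hence $\liminf_n\mathbb{P}(\|\nu^n\|^2\geq n^{-3/4})>0$.
\end{proof}

\end{document}
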